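# Reversibility of SLE$_\kappa$ for $\kappa\in(4,8)$ by analytic continuation in $\kappa$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Miller and Sheffield that chordal SLE$_\kappa$ is reversible for $\kappa\in(4,8)$. We show that the law of the homotopy class of SLE$_\kappa$ around finitely many punctures, averaged over their positions, is real analytic in $\kappa\in(0,8)$. These classes determine the curve, so reversibility passes from the simple phase to the non-simple phase. The proof uses no Gaussian free field, duality or SLE$_\kappa(\rho)$ processes.

## 1. Introduction

**Theorem 1** (Miller–Sheffield [MS3, Theorem 1.1]). *Let $\kappa\in(4,8)$, let $D$ be a Jordan domain, and let $x,y\in\partial D$ be distinct. Let $\eta$ be a chordal SLE$_\kappa$ in $D$ from $x$ to $y$, and let $j:D\to D$ be an anti-conformal map that swaps $x$ and $y$. Then the time-reversal of $j\circ\eta$ has the law of $\eta$, up to reparametrization.*

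**Previous work.** Rohde and Schramm [RS] conjectured reversibility for $\kappa\le8$, and Zhan [Z] proved it for $\kappa\le4$. Miller and Sheffield proved Theorem 1 using the theory of flow lines of the Gaussian free field [MS1] and the reversibility of boundary-touching SLE$_\kappa(\rho_1;\rho_2)$ for $\kappa<4$ [MS2]. To these they added a resampling argument and an infinite sequence of couplings.

I know of no other complete proof for the whole range $(4,8)$. The later proofs of Lawler–Yearwood [LY] and Xie [X] treat only simple curves, and [LY] names a proof for $(4,8)$ without the free field as a goal. A route through conformal welding is suggested, but not carried out, in [MMQ].

**What is new.** Let $\mathbb X=\mathbb H\cup\mathbb R\cup\{\infty\}$, a closed topological disc. A *chord* is a continuous path in $\mathbb X$ from $0$ to $\infty$, not necessarily simple. Let $C_n$ be the set of $n$-tuples $\mathbf z$ of distinct points of $\mathbb H$. Give it the product $\mu$ of the hyperbolic area measures $y^{-2}\,dx\,dy$. If a chord $\gamma$ avoids $\mathbf z$, write $[\gamma]_{\mathbf z}$ for its homotopy class, with fixed endpoints, in $\mathbb X\setminus\{z_1,\dots,z_n\}$.

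**Theorem 2.** *Let $\gamma$ be a chord, and let $U\subset C_n$ be a compact set of configurations avoided by $\gamma$. For SLE$_\kappa$ from $0$ to $\infty$, the function*
$$u(\kappa)=\int_U \mathbf P_\kappa\big([\eta]_{\mathbf z}=[\gamma]_{\mathbf z}\big)\,d\mu(\mathbf z)$$
*is real analytic on $(0,8)$.*

Theorem 2 and the resulting proof of Theorem 1 are the contributions of this paper. The only SLE inputs are basic facts from [RS] and Zhan's theorem for $\kappa<4$. The latter is the case $\rho_1=\rho_2=0$ of the result of [MS2] that the original proof uses.

The idea is as follows. The Loewner flow is built from slit maps and Gaussian translations. On $L^2(\mu)$, slit maps act as contractions by the Schwarz lemma. Averaging over a Gaussian translation is a contraction even when the variance is complex with positive real part. So finite-time observables are holomorphic in $\kappa$. For $\kappa<8$ they approximate $u$ fast enough to preserve analyticity.

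Section 8 deduces the extension to SLE$_\kappa(\rho_1;\rho_2)$ [MS3, Theorem 1.2]. Only that corollary uses [MS1, MS2]. The separate non-reversibility result [MS3, Theorem 1.3] is not treated here.

**Borrowed ideas.** Continuing a diffusion coefficient by a product formula and Vitali's theorem goes back to Nelson [N]. Deducing analyticity from exponentially good approximation is the classical Bernstein–Walsh argument. The estimates of Section 4 are of a standard kind [RS]. Lemma 6 is in the spirit of the shape-group description of planar paths [FZ]. We need homotopy classes because the range of a non-simple SLE does not determine the curve [MSW].

## 2. Inputs

Let $W=\sqrt\kappa B$, with $B$ a standard Brownian motion. Let $g_t(z)$ solve
$$\partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,$$
up to the swallowing time $\tau(z)$. Put $H_t=\{z\in\mathbb H:\tau(z)>t\}$ and
$$F_t=g_t-W_t:H_t\to\mathbb H,\qquad f_t=F_t^{-1}.$$
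For $\kappa\in(0,8)$ the following hold almost surely [RS, Proposition 2.1, §3.1, Theorem 3.6 and §§4–7].

* **(F1)** The trace $\eta(t)=f_t(0)$, $t\in[0,\infty]$, is a chord, and $H_t$ is the unbounded component of $\mathbb H\setminus\eta[0,t]$. Each $f_t$ extends continuously to $\mathbb X$. The map $(t,y)\mapsto f_t(iy)$ is continuous on $[0,\infty)\times[0,\infty]$.
* **(F2)** For fixed $t$, we have $\eta(t+\cdot)=f_t\circ\eta^t$. Here $\eta^t$ is the SLE$_\kappa$ driven by $W_{t+\cdot}-W_t$, which is independent of $W|_{[0,t]}$.
* **(F3)** A fixed point of $\mathbb X\setminus\{0,\infty\}$ does not lie on $\eta$.
* **(F4)** For fixed $z\in\mathbb H$, $\operatorname{Im}F_t(z)$ decreases to $0$ as $t\uparrow\tau(z)$.

We compare chords in the uniform spherical distance modulo increasing reparametrization. From now on $j(z)=1/\bar z$, and $\gamma^*$ is the time-reversal of $j\circ\gamma$. Zhan's theorem [Z], combined with the symmetry $W\mapsto-W$, gives:

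* **(Z)** For $\kappa\in(0,4)$, the chords $\eta^*$ and $\eta$ have the same law.

## 3. The Loewner flow on homotopy classes

Let $E_n$ be the set of pairs $(\mathbf z,\alpha)$, where $\mathbf z\in C_n$ and $\alpha$ is a homotopy class of chords avoiding $\mathbf z$. This is a covering space of $C_n$ with countable fibres. Over a product of small disjoint discs, its sheets are the maps $\mathbf z\mapsto(\mathbf z,[\beta]_{\mathbf z})$, where $\beta$ is a fixed chord avoiding the discs. Lift $\mu$ to $E_n$ using counting measure on the fibres. The space $E_0$ is a single point, of mass one.

For $e=(\mathbf z,\alpha)$ with all $z_i\in H_t$, lift the path $s\mapsto F_s(\mathbf z)$, $0\le s\le t$, starting from $e$. Call its endpoint $\Phi_t(e)$. The map $\Phi_t$ is injective, by the injectivity of $F_t$ and the uniqueness of lifts. Any function evaluated at an undefined $\Phi_t(e)$ or $F_t(z)$ is taken to be $0$.

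**Lemma 3.** *Fix $\kappa\in(0,8)$ and $t\geq0$. Almost surely, for every $\mathbf z$ with all $z_i\in H_t\setminus\eta$,*
$$\Phi_t(\mathbf z,[\eta]_{\mathbf z})=\big(F_t(\mathbf z),[\eta^t]_{F_t(\mathbf z)}\big).$$

*Proof.* Let $(F_s(\mathbf z),\alpha_s)_{s\le t}$ be the lift that *ends* at the right-hand side. If $\beta$ represents $\alpha_s$, then $\eta|_{[0,s]}$ followed by $f_s\circ\beta$ is a chord avoiding $\mathbf z$. Its class $a_s$ does not depend on $\beta$, since $f_s$ carries homotopies to homotopies.

For $s$ near a given $s_0$, a single $\beta$ represents every $\alpha_s$. We may choose it to lie in $\mathbb H$ apart from its endpoints, and to follow the imaginary axis near both ends. By (F1), the concatenated chord then varies continuously with $s$. So $a_s$ is locally constant, hence constant. By (F2), $\alpha_0=a_0=a_t=[\eta]_{\mathbf z}$. ∎

For $\kappa>0$ define $P_t^\kappa\psi(e)=\mathbf E_\kappa[\psi(\Phi_t(e))]$. Let $\Pi=\{\kappa\in\mathbb C:\operatorname{Re}\kappa>0\}$.

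**Lemma 4.** *The operators $P_t^\kappa$ extend to a family of contractions of $L^2(E_n)$ that is holomorphic in $\kappa\in\Pi$ and weakly measurable in $t$.*

*Proof.* By the Schwarz–Pick lemma, $f_t:\mathbb H\to\mathbb H$ does not increase hyperbolic area. So the injective map $\Phi_t$ has Jacobian at least $1$ with respect to $\mu$. Therefore $\psi\mapsto\psi\circ\Phi_t$ is a contraction of $L^2(E_n)$ for every driving function. Its average $P_t^\kappa$ is then a contraction for $\kappa>0$. Let $G_t$ denote the composition operator for $W\equiv0$.

The real translations $\mathbf z\mapsto(z_1-a,\dots,z_n-a)$ lift to a measure-preserving flow on $E_n$. By Stone's theorem, composition with this flow is $e^{iaA}$ for a self-adjoint operator $A$. For $\kappa>0$,
$$\mathbf E\,e^{iW_\delta A}=e^{-\kappa\delta A^2/2}.$$
By the spectral theorem, the right side is a holomorphic family of contractions for $\kappa\in\Pi$. Hence so is
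$$Q_m^\kappa=\big(G_\delta\,e^{-\kappa\delta A^2/2}\big)^m,\qquad \delta=t/m.$$

For $\kappa>0$, independence of increments gives $Q_m^\kappa\psi(e)=\mathbf E_\kappa[\psi(\Phi_t^{(m)}(e))]$. Here $\Phi^{(m)}$ is the lifted flow driven by the step function $W_{\delta\lfloor s/\delta\rfloor}$, with each jump performed by the translation flow. These step functions converge to $W$ uniformly on $[0,t]$.

Let $\psi,\varphi\in C_c(E_n)$ and $e=(\mathbf z,\alpha)$. We use the continuous dependence of the Loewner equation on its driving function.

* If all $\tau(z_i)>t$, the approximating paths in $C_n$ converge uniformly to $s\mapsto F_s(\mathbf z)$. Hence $\Phi_t^{(m)}(e)\to\Phi_t(e)$.
* If some $\tau(z_i)\le t$, then $\operatorname{Im}F_s(z_i)$ becomes arbitrarily small before time $\tau(z_i)$. Imaginary parts only decrease under the approximating flows. Hence $\psi(\Phi_t^{(m)}(e))=0$ for large $m$.

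Dominated convergence gives $\langle Q_m^\kappa\psi,\varphi\rangle\to\langle P_t^\kappa\psi,\varphi\rangle$ for $\kappa>0$. By density this holds for all $\psi,\varphi\in L^2(E_n)$.

The left side is holomorphic on $\Pi$ and bounded by $\|\psi\|\|\varphi\|$. By Vitali's theorem it converges on all of $\Pi$. The limit defines a weakly holomorphic, hence holomorphic, family of contractions. It is weakly measurable in $t$ as a limit of such families. ∎

## 4. One-point estimates

Fix $z=x+iy\in\mathbb H$ and write $Z_t=F_t(z)$. We use the clock $s=\int_0^t|Z_r|^{-2}dr$, in which $\operatorname{Im}Z=ye^{-2s}$. By (F4), $s$ runs through $[0,\infty)$. Let $\sigma(s)$ be the corresponding value of $t$, and let $\theta_s=\arg Z_{\sigma(s)}$. Let $V(z)$ be the closed vertical segment from $x$ to $z$.

**Lemma 5.** *For each compact interval $I\subset(0,8)$ there are $p,c,C>0$ such that, for all $\kappa\in I$, $z\in\mathbb H$ and $s\geq0$:*

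1. $\mathbf E\sin^p\theta_s\le e^{-cs}\sin^p\theta_0$;
2. $\mathbf E\,\sigma(s)\le|z|^2e^{12s}$;
3. $\mathbf P(\eta\text{ hits }V(z))\le C\sin^p\theta_0$.

*Proof.* By Itô's formula, for a Brownian motion $\tilde B$,
$$d\theta=(\kappa-4)\sin\theta\cos\theta\,ds+\sqrt\kappa\,\sin\theta\,d\tilde B.$$
So the drift of $\sin^p\theta$ is
$$-\tfrac p2\big[(8-\kappa-\kappa p)\cos^2\theta+\kappa\sin^2\theta\big]\sin^p\theta.$$
Choose $p\in(0,1]$ with $\kappa(1+p)<8$ on $I$. The drift is then at most $-c\sin^p\theta$. So $e^{cs}\sin^p\theta_s$ is a supermartingale, which proves (1).

In the same clock, the drift of $|Z|^2$ is $(4\cos2\theta+\kappa)|Z|^2\le12|Z|^2$. Hence $\mathbf E|Z_{\sigma(s)}|^2\le|z|^2e^{12s}$. Since $\sigma'(s)=|Z_{\sigma(s)}|^2$, integration gives (2).

By the Loewner equation, the conformal radius of $H_t$ seen from $z$ at time $t=\sigma(s)$ is
$$\frac{2\operatorname{Im}Z_t}{|g_t'(z)|}=2y\exp\Big(-4\int_0^s\sin^2\theta_r\,dr\Big).$$
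By Koebe's theorem, the open disc about $z$ of radius $\frac y2\exp(-4\int_0^\infty\sin^2\theta_r\,dr)$ lies in $H_t$ for all $t<\tau(z)$. If $\tau(z)<\infty$, the whole disc is swallowed at that time. In either case $\eta$ never enters it. Markov's inequality and (1) give
$$\mathbf P\big(\operatorname{dist}(z,\eta)\le y/4\big)\le\mathbf P\Big(4\int_0^\infty\sin^2\theta_r\,dr\ge\log2\Big)\le C\sin^p\theta_0.$$

For (3) we may assume $y\le|x|$, since otherwise $\sin\theta_0\ge1/\sqrt2$. Put $w_m=x+i(3/4)^my$ for $m\ge0$. The closed discs of radius $\frac14\operatorname{Im}w_m$ about the points $w_m$ cover $V(z)\setminus\{x\}$. Also $\sin\arg w_m\le\sqrt2\,(3/4)^m\sin\theta_0$. Apply the last display to each $w_m$ and sum over $m$. The point $x$ is avoided by (F3). ∎

## 5. Proof of Theorem 2

Fix a compact interval $I\subset(0,8)$ of positive length. Constants may depend on $I$, $n$ and $U$. For all large integers $k$ we construct holomorphic functions $u_k$ on $\Pi$ such that
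$$|u_k|\le Ce^{17nk}\ \text{ on }\Pi,\qquad |u_k-u|\le Ce^{-ck}\ \text{ on }I.\tag{$*$}$$
The construction follows the homotopy class under the flow, and deletes each puncture when its height is about $e^{-2k}$.

**Step 1: deleting punctures.** Call $(\mathbf w,\alpha)\in E_n$ *$i$-free* if $V(w_i)$ contains no other puncture and some representative of $\alpha$ avoids $V(w_i)$. Forgetting $w_i$ gives an element $(\mathbf w',\alpha')\in E_{n-1}$.

For fixed $\mathbf w$, the map $\alpha\mapsto\alpha'$ is injective on $i$-free classes. Indeed, $V(w_i)$ is a slit attached to the boundary, so the inclusion
$$\mathbb X\setminus(\mathbf w'\cup V(w_i))\subset\mathbb X\setminus\mathbf w'$$
is a homotopy equivalence.

Given distinct times $\mathbf t=(t_1,\dots,t_n)$ and $e\in E_n$, perform the following test. Move $e$ by the lifted Loewner flow. At time $t_i$, check that the current state is $i$-free, forget puncture $i$, and continue with the remaining punctures. Set $\chi_{\mathbf t}(e)=1$ if no puncture is swallowed by its deletion time and all $n$ checks succeed. Otherwise set $\chi_{\mathbf t}(e)=0$.

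*Claim.* Fix $\mathbf t$. For almost every $\mathbf z$, the following holds almost surely. If for every $i$ we have $t_i<\tau(z_i)$ and $\eta^{t_i}$ avoids $V(F_{t_i}(z_i))$, then
$$\chi_{\mathbf t}(\mathbf z,\alpha)=\mathbf 1\{\alpha=[\eta]_{\mathbf z}\}\quad\text{for every }\alpha.$$

To prove this, discard the null set on which $\eta$ meets $\mathbf z$, or two punctures have the same real part at one of the times $t_i$. Start the test from $[\eta]_{\mathbf z}$. By Lemma 3, applied between successive deletions, the class at time $t_i$ is represented by $\eta^{t_i}$. So every check succeeds.

No second class over $\mathbf z$ can pass. Two distinct classes would stay distinct under each flow and each deletion, yet both would end in the one-point space $E_0$. This proves the claim.

**Step 2: the approximants.** Put
$$T=e^{13k},\qquad h(w)=|w|^{-2}\,\mathbf 1\{e^{-2k-2}\le\operatorname{Im}w\le e^{-2k}\},\qquad \nu_z(dt)=h(F_t(z))\,dt.$$
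Take $k$ so large that every puncture $z$ occurring in $U$ has height $y\ge e^{-2k}$. In the clock of Section 4, $\nu_z$ is Lebesgue measure on the interval
$$J=\big[k+\tfrac12\log y,\ k+1+\tfrac12\log y\big].$$
In particular, $\nu_z$ is a probability measure. For $\kappa\in(0,8)$ define
$$u_k(\kappa)=\int_U\mathbf E_\kappa\int_{[0,T]^n}\chi_{\mathbf t}(\mathbf z,[\gamma]_{\mathbf z})\prod_{i=1}^n\nu_{z_i}(dt_i)\;d\mu(\mathbf z).$$

By the claim and Fubini's theorem,
$$|u_k-u|\le\int_U\sum_{i=1}^n\mathbf E\Big[\nu_{z_i}(T,\infty)+\nu_{z_i}\{t:\eta^t\text{ hits }V(F_t(z_i))\}\Big]d\mu(\mathbf z).$$
Let $\kappa\in I$. By Lemma 5(2), the first term has expectation at most
$$\mathbf P\big(\sigma(\max J)>T\big)\le Ce^{12k}/T=Ce^{-k}.$$
For the second term, condition on $W|_{[0,t]}$ for each fixed $t$. By (F2), Lemma 5(3) and Lemma 5(1), its expectation is at most
$$C\,\mathbf E\int_0^\infty h(F_t(z_i))\sin^p\!\big(\arg F_t(z_i)\big)\,dt=C\int_J\mathbf E\sin^p\theta_s\,ds\le Ce^{-ck}.$$
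This proves the second bound in $(*)$.

**Step 3: holomorphic extension.** Define $R_i:L^2(E_{n-1})\to L^2(E_n)$ by
$$R_i\psi(\mathbf w,\alpha)=h(w_i)\,\mathbf 1\{(\mathbf w,\alpha)\text{ is }i\text{-free}\}\,\psi(\mathbf w',\alpha').$$
We use the same notation when some punctures have already been deleted. The injectivity in Step 1 gives $\|R_i\|\le\|h\|_{L^2(\mu)}$. Moreover,
$$\|h\|_{L^2(\mu)}^2=\frac\pi2\int_{e^{-2k-2}}^{e^{-2k}}y^{-5}\,dy\le Ce^{8k}.$$

Let $\varphi$ be the indicator of $\{(\mathbf z,[\gamma]_{\mathbf z}):\mathbf z\in U\}$, so that $\|\varphi\|^2=\mu(U)<\infty$. For $t_1<\dots<t_n$, independence of the increments of $W$ gives
$$\int_U\mathbf E_\kappa\Big[\chi_{\mathbf t}(\mathbf z,[\gamma]_{\mathbf z})\prod_i h(F_{t_i}(z_i))\Big]d\mu
=\big\langle P^\kappa_{t_1}R_1P^\kappa_{t_2-t_1}R_2\cdots P^\kappa_{t_n-t_{n-1}}R_n1,\ \varphi\big\rangle,$$
where $1\in L^2(E_0)$. The other orderings of the times give the same formula with the indices permuted.

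By Lemma 4, the right side is holomorphic on $\Pi$ and bounded by $Ce^{4nk}$. Integrating over $\mathbf t\in[0,T]^n$ extends $u_k$ holomorphically to $\Pi$ and proves the first bound in $(*)$.

**Step 4: interpolation.** Let $\omega(\kappa)$ be the harmonic measure of $I$ in $\Pi\setminus I$ seen from $\kappa$. It extends continuously to $\Pi$, with value $1$ on $I$. By $(*)$ and the maximum principle for the subharmonic function $\log|u_{k+1}-u_k|$,
$$|u_{k+1}-u_k|\le C\exp\big(k\,[\,17n(1-\omega)-c\,\omega\,]\big)\quad\text{on }\Pi.$$
The bracket is less than $-c/2$ on a complex neighbourhood of $I$. There $u_k$ converges uniformly to a holomorphic function, which equals $u$ on $I$. Since $I$ was arbitrary, Theorem 2 follows. ∎

## 6. Homotopy classes determine the curve

Call a chord $\gamma$ *reduced* if, whenever $s<t$ and $\gamma(s)=\gamma(t)$, there is a point $q\in\mathbb H$ off the loop $\gamma|_{[s,t]}$ such that this loop is not contractible in $\mathbb X\setminus\{q\}$. This property is preserved by $\gamma\mapsto\gamma^*$.

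Identify $\mathbb X$ with $[0,1]^2$ by a fixed homeomorphism. Let $\mathbf q_m$ be the configuration of interior vertices of the grid of mesh $2^{-m}$. Let $\Gamma_m$ be the graph that joins the centres of adjacent cells.

There is a retraction $r_m:\mathbb X\setminus\mathbf q_m\to\Gamma_m$ that moves points by $O(2^{-m})$. It projects radially from the puncture in each bounded face of $\Gamma_m$, and sends the outer margin to the nearest point of $\Gamma_m$. For a chord $\gamma$ avoiding $\mathbf q_m$, let $\ell_m(\gamma)$ be the non-backtracking path homotopic to $r_m\circ\gamma$ in $\Gamma_m$. It depends only on $[\gamma]_{\mathbf q_m}$.

**Lemma 6.** *If $\gamma$ is reduced and avoids every $\mathbf q_m$, then $\ell_m(\gamma)\to\gamma$ uniformly modulo reparametrization.*

*Proof.* Parametrize $\gamma$ by $[0,1]$. Lift $r_m\circ\gamma$ to a path $\tilde\gamma_m$ in the universal cover of $\Gamma_m$, which is a tree. Set
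$$\delta_m=\max\{|s'-s|:\tilde\gamma_m(s)=\tilde\gamma_m(s')\}.$$

We first show that $\delta_m\to0$. Otherwise, along a subsequence, maximizing pairs $(s_m,s_m')$ converge to a pair $s<s'$. The loops $r_m\circ\gamma|_{[s_m,s'_m]}$ are contractible in $\Gamma_m$ and converge uniformly to the loop $\gamma|_{[s,s']}$. So the limit loop has winding number zero about every point lying neither on it nor on $\bigcup_m\Gamma_m$. This union has zero area and winding numbers are locally constant, so the winding number vanishes about every point off the loop. This contradicts reducedness.

The geodesic joining the endpoints of $\tilde\gamma_m$ projects to $\ell_m(\gamma)$. Let $a(t)$ be the farthest point of this geodesic that $\tilde\gamma_m$ has visited by time $t$. Then $a$ is a continuous, weakly monotone parametrization of the geodesic.

The point $a(t)$ is visited at some time $s\le t$. It is also visited at some time $s'\ge t$, because it lies on the geodesic from $\tilde\gamma_m(t)$ to $\tilde\gamma_m(1)$. Hence $t-s\le\delta_m$. The projection of $a(t)$ is $r_m(\gamma(s))$, which therefore tends to $\gamma(t)$ uniformly in $t$. ∎

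**Lemma 7.** *For $\kappa\in(0,8)$, SLE$_\kappa$ is almost surely reduced.*

*Proof.* We work in the half-plane again. Almost surely, for every rational $r>0$, the identity in (F2) holds at time $r$, and $\eta^r$ avoids $\mathbb Q\setminus\{0\}$.

Suppose $s<t$ and $\eta(s)=\eta(t)$. The trace is not constant on any interval, so there is a rational $r\in(s,t)$ with $\eta(r)\ne\eta(s)$. Let $x=\eta^r(t-r)$. Then $f_r(x)=\eta(s)$ lies outside $H_r$ and differs from $f_r(0)$. So $x\in\mathbb R\setminus\{0\}$.

Let $\Lambda$ be the loop formed by $\eta^r|_{[0,t-r]}$ and the real segment from $x$ to $0$. Choose a rational point strictly between $0$ and $x$. Near this point, $\Lambda$ consists only of the segment, traversed once. Its winding number is zero below the real axis, and therefore equals $\pm1$ about a point $w$ just above the chosen point. Since $f_r$ is conformal, $f_r\circ\Lambda$ has winding number $\pm1$ about $q=f_r(w)\in H_r$.

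The loops $\eta|_{[s,t]}$ and $f_r\circ\Lambda$ differ by the closed curve formed by $\eta|_{[s,r]}$ and the image under $f_r$ of the segment from $0$ to $x$. This closed curve avoids the connected unbounded set $H_r$, so it has winding number zero about $q$. Thus $\eta|_{[s,t]}$ has winding number $\pm1$ about $q$. ∎

## 7. Proof of Theorem 1

By conformal invariance and Carathéodory's theorem, we may take $(D,x,y)=(\mathbb H,0,\infty)$. The anti-conformal maps that swap $0$ and $\infty$ are $z\mapsto a/\bar z$ with $a>0$. By scale invariance we may take $a=1$. We must show that $\eta^*$ has the law of $\eta$.

Let $\gamma$ and $U$ be as in Theorem 2, and set
$$\Delta_\kappa(\mathbf z)=\mathbf P_\kappa\big([\eta]_{\mathbf z}=[\gamma]_{\mathbf z}\big)-\mathbf P_\kappa\big([\eta^*]_{\mathbf z}=[\gamma]_{\mathbf z}\big).$$
The second event is the event $[\eta]_{j\mathbf z}=[\gamma^*]_{j\mathbf z}$, and $j$ preserves $\mu$. So Theorem 2, applied to $(\gamma,U)$ and to $(\gamma^*,jU)$, shows that $\int_U\Delta_\kappa\,d\mu$ is real analytic on $(0,8)$. It vanishes on $(0,4)$ by (Z). Hence it vanishes on $(0,8)$.

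Now fix $\kappa\in(4,8)$. A given configuration off $\gamma$ is almost surely avoided by $\eta$ and $\eta^*$, by (F3). The indicators of both events are then constant near that configuration. By dominated convergence, $\Delta_\kappa$ is continuous. Since $U$ is arbitrary, $\Delta_\kappa=0$. Since $\gamma$ is arbitrary, $[\eta]_{\mathbf z}$ and $[\eta^*]_{\mathbf z}$ have the same law for every $n$ and every $\mathbf z\in C_n$.

Taking $\mathbf z=\mathbf q_m$ shows that $\ell_m(\eta)$ and $\ell_m(\eta^*)$ have the same law. By (F3) and Lemmas 6 and 7, they converge almost surely to $\eta$ and $\eta^*$ respectively. So $\eta$ and $\eta^*$ have the same law. ∎

## 8. Force points

**Corollary 8** ([MS3, Theorem 1.2]). *Let $\kappa\in(4,8)$ and $\rho_1,\rho_2\ge\rho_c:=\kappa/2-4$. If $\eta$ is an SLE$_\kappa(\rho_1;\rho_2)$ from $0$ to $\infty$ with force points $0^-$ and $0^+$, then $\eta^*$ has the law of $\eta$.*

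The reduction below is Miller and Sheffield's. They use it to pass from the weights $(\rho_c,\rho_c)$ to all others, whereas we start from $(0,0)$. It needs two earlier results, in which all force points are adjacent to the starting point of the curve.

* **Duality** ([MS1, Theorem 1.4, §7.1 and Proposition 7.30]; see also [MW, §2]). The curve $\eta$ can be sampled in three stages.
  1. Its left boundary is an SLE$_{16/\kappa}(a_1;a_2)$ from $\infty$ to $0$.
  2. Given this, its right boundary is an independent SLE$_{16/\kappa}(b_1;b_2)$ in each component to the right.
  3. Given both, $\eta$ crosses the pockets between them in order, as an independent SLE$_\kappa(\rho_c;\rho_c)$ in each.

  The weights $a_i,b_i$ are deterministic and exceed $-2$. If $\rho_i=\rho_c$, the corresponding boundary is instead the real half-line.
* **Simple-phase reversibility** ([MS2, Theorem 1.1]). For $\hat\kappa\in(0,4)$ and $a_1,a_2>-2$, the law of SLE$_{\hat\kappa}(a_1;a_2)$ is invariant under $*$.

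*Proof.* The map $j$ preserves each real half-line. So the left and right boundaries of $\eta^*$ are the images under $*$ of those of $\eta$. Simple-phase reversibility, applied to the first two stages, shows that the two pairs of boundaries have the same law.

Let $\lambda$ be the law of SLE$_\kappa(\rho_c;\rho_c)$, and let $\lambda^*$ be its image under $*$. Both are scale invariant, so both transfer conformally to any pocket. Thus $\eta^*$ is sampled by the same three stages as $\eta$, with $\lambda^*$ in place of $\lambda$.

Take first $\rho_1=\rho_2=0$. There is at least one pocket, since $\eta$ is not simple. By Theorem 1, $\eta$ and $\eta^*$ have the same conditional law given their boundaries. Hence $\lambda^*=\lambda$. It follows that the sampling procedures for $\eta$ and $\eta^*$ coincide for all $\rho_1,\rho_2\ge\rho_c$. ∎
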